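\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Bilinear Bochner-Riesz means via the heat kernel]{Bilinear Bochner-Riesz Means for Grushin Operators via the Complex-Time Heat Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bagchi, Molla and Singh on the $L^{p_1}\times L^{p_2}\to L^p$ boundedness of the bilinear Bochner-Riesz mean for the Grushin operator on $\R^{d_1}\times\R^{d_2}$. The mean is written as a single integral of products of heat operators at complex times. The bounds then come from one decomposition of the heat kernel, obtained from Mehler's formula and Cauchy's estimates. When $d_1<d_2$, the argument also lowers their smoothness threshold for $p<1$.
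\end{abstract}

\maketitle

\section{Introduction}

The Bochner-Riesz problem asks for which orders $\alpha$ the operator $(1+\Delta)_+^\alpha$ is bounded on $L^p(\R^n)$. Its bilinear version concerns the Fourier multiplier $(1-|\xi|^2-|\eta|^2)_+^\alpha$ acting from $L^{p_1}\times L^{p_2}$ to $L^p$, where $1/p=1/p_1+1/p_2$. Bernicot, Grafakos, Song and Yan \cite{BGSY} found sufficient conditions on $\alpha$. These were improved by Jeong, Lee and Vargas \cite{JLV} for $p_1,p_2\geq2$, and by Liu and Wang \cite{LW} for $p<1$.

Both problems can be posed for the Grushin operator
\[
\cL=-\Delta_{x'}-|x'|^2\Delta_{x''},\qquad x=(x',x'')\in\R^{d_1}\times\R^{d_2},\quad d_1,d_2\geq1 .
\]
Two dimensions are attached to $\cL$: the topological dimension $d=d_1+d_2$ and the homogeneous dimension $Q=d_1+2d_2$. General heat kernel methods give thresholds in terms of $Q$, and the difficulty is to replace $Q$ by $d$. Martini and Sikora \cite{MS}, for $d_1\geq d_2$, and Martini and M\"uller \cite{MM}, in general, proved that $(1-\cL)_+^\alpha$ is bounded on every $L^p$ when $\alpha>(d-1)/2$. Thresholds depending on $p$ were obtained in \cite{CO,Nie}.

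Let $f^\lambda(x')=\int f(x',x'')e^{-i\lambda\cdot x''}dx''$ and $[k]=2k+d_1$. Let $P_k^\lambda$ be the spectral projection of $-\Delta_{x'}+|\lambda|^2|x'|^2$ for the eigenvalue $[k]|\lambda|$. For $\alpha>0$, the bilinear Bochner-Riesz mean of $\cL$ is
\begin{equation}\label{def}
\begin{split}
\cB^\alpha(f,g)(x)=\frac1{(2\pi)^{2d_2}}\iint e^{i(\lambda_1+\lambda_2)\cdot x''}\sum_{k_1,k_2\geq0}&\big(1-[k_1]|\lambda_1|-[k_2]|\lambda_2|\big)_+^\alpha\\
&\times P_{k_1}^{\lambda_1}f^{\lambda_1}(x')\,P_{k_2}^{\lambda_2}g^{\lambda_2}(x')\,d\lambda_1\,d\lambda_2 .
\end{split}
\end{equation}
This converges absolutely for all $f,g\in L^2(\R^d)$, by \eqref{abs} below. The means at other spectral radii are conjugate to $\cB^\alpha$ by the dilations $x\mapsto(tx',t^2x'')$, so they have the same norms. Put $\mathfrak D=\min\{\max\{d,2d_2\},d+1\}$. Thus $\mathfrak D=d$ if $d_1\geq d_2$, and $\mathfrak D=d+1$ otherwise. Bagchi, Molla and Singh proved the following.

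\begin{theorem}[{\cite[Theorem 1.2]{BMS}}]\label{old}
Let $1\leq p_1,p_2\leq\infty$ and $1/p=1/p_1+1/p_2$. The operator $\cB^\alpha$ is bounded from $L^{p_1}(\R^d)\times L^{p_2}(\R^d)$ to $L^p(\R^d)$ in each of the following cases, and in those obtained by exchanging $p_1$ and $p_2$.
\begin{enumerate}
\item (Region I) $2\leq p_1,p_2<\infty$, $p\leq2$ and $\alpha>(d-1)(1-\frac1p)$.
\item (Region II) $2\leq p_1,p_2,p<\infty$ and $\alpha>\frac{d-1}2+d(\frac12-\frac1p)$.
\item (Region III) $p_1\leq2\leq p_2$, $p\geq1$ and $\alpha>Q(\frac1{p_1}-\frac12)+(d-1)(1-\frac1p)$.
\item (Region IV) $p_1\leq2\leq p_2$, $p\leq1$ and $\alpha>\mathfrak D(\frac1p-1)+Q(\frac12-\frac1{p_2})$.
\item (Region V) $p_1,p_2\leq2$ and $\alpha>\mathfrak D(\frac1p-1)$.
\end{enumerate}
\end{theorem}

Our aim is a short proof of this theorem. The proof gives the following slightly stronger statement.

\begin{theorem}\label{main}
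Let $1\leq p_1,p_2\leq\infty$ and $1/p=1/p_1+1/p_2$. Define $\alpha_0(p_1,p_2)=\alpha_0(p_2,p_1)$ by
\[
\alpha_0(p_1,p_2)=
\begin{cases}
(d-1)(1-\frac1p), & p_1,p_2\geq2\quad\text{(Regions I, II)},\\[2pt]
Q(\frac1{p_1}-\frac12)+(d-1)(1-\frac1p), & p_1\leq2\leq p_2,\ p\geq1\quad\text{(Region III)},\\[2pt]
d(\frac1p-1)+Q(\frac12-\frac1{p_2}), & p_1\leq2\leq p_2,\ p\leq1\quad\text{(Region IV)},\\[2pt]
d(\frac1p-1), & p_1,p_2\leq2\quad\text{(Region V)}.
\end{cases}
\]
If $\alpha>\alpha_0(p_1,p_2)$, then $\cB^\alpha$ is bounded from $L^{p_1}(\R^d)\times L^{p_2}(\R^d)$ to $L^p(\R^d)$.
\end{theorem}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=1.1,font=\scriptsize]
\draw (0,0) rectangle (4,4);
\draw (2,0)--(2,4) (0,2)--(4,2) (0,4)--(4,0);
\draw[dashed] (0,2)--(2,0);
\draw[->] (4,0)--(4.9,0) node[right]{$\frac1{p_1}$};
\draw[->] (0,4)--(0,4.6) node[above]{$\frac1{p_2}$};
\foreach \a in {0,2,4}{\foreach \b in {0,2,4}{\fill (\a,\b) circle (1.5pt);}}
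\node[below] at (0,0) {$d-1$};
\node[below] at (2,0) {$\frac{d-1}2$};
\node[below] at (4,0) {$\frac Q2$};
\node[left] at (0,2) {$\frac{d-1}2$};
\node[above right] at (2,2) {$0$};
\node[right] at (4,2) {$\frac d2$};
\node[left] at (0,4) {$\frac Q2$};
\node[above] at (2,4) {$\frac d2$};
\node[above] at (4,4) {$d$};
\node at (1.35,1.35) {I}; \node at (0.6,0.6) {II};
\node at (2.6,0.6) {III}; \node at (0.6,2.6) {III};
\node at (3.4,1.35) {IV}; \node at (1.35,3.4) {IV};
\node at (3,3) {V};
\end{tikzpicture}
\caption{The values of $\alpha_0$ at the nine points with $p_1,p_2\in\{1,2,\infty\}$.}\label{fig}
\end{figure}

Theorem \ref{main} contains Theorem \ref{old}. Indeed $d\leq\mathfrak D$, and in Region II the threshold of Theorem \ref{old} exceeds $\alpha_0$ by $\frac12-\frac1p\geq0$. The gain for $p<1$ and $d_1<d_2$ appears to be new. The gain in Region II is not: Singh \cite[Theorem 1.6]{Sin} has treated $2\leq p_1,p_2<\infty$ by restriction and square function estimates, with thresholds that are in general lower than ours. We do not consider the variants in \cite{BMS} with mixed norms or with support conditions on the inputs.

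The proof in \cite{BMS} covers $\R^d$ by balls of the control distance and treats six triples of exponents separately, with further cases according to the position of the ball. It rests on linear and bilinear weighted Plancherel estimates. We start instead from the identity
\begin{equation}\label{laplace}
\cB^\alpha(f,g)=\frac{\Gamma(\alpha+1)}{2\pi}\int_\R\frac{e^{z}}{z^{\alpha+1}}\,\big(e^{-z\cL}f\big)\big(e^{-z\cL}g\big)\,dt,\qquad z=1+it,
\end{equation}
in which $f$ and $g$ are already separated. The part of the integral with $|z|\sim T$ is bounded pointwise by a product of two square functions in $t$. So H\"older's inequality applies whether or not $p\geq1$, and no covering is needed. The only kernel to be estimated is that of $e^{-z\cL}$, which is explicit. Its piece at frequency $|\lambda|\sim\rho$ has $L^2$ norm $O(\rho^{d_2/2})$ and is essentially supported in a box of volume $T^d\rho^{-d_2}$. The powers of $\rho$ cancel, and this is why $d$ appears. The results that we quote are Mehler's formula, two classical bounds for Hermite functions, and the bilinear Riesz-Thorin theorem.

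Several ideas come from earlier work. Formula \eqref{laplace} is the classical Laplace inversion formula for Riesz means. Heat kernels at complex times were used for linear multiplier theorems in \cite{Duo,Ran}, and for error terms in \cite{BMS}. Separation of variables by Fourier expansion appears in \cite{BGSY,BMS}. Domination by a product of square functions is due to \cite{JLV}; see also \cite{Sin}. The dyadic decomposition in frequency, and the localization that goes with it, come from \cite[Lemma 11]{MM} and \cite{Nie}. Here we obtain the localization from Cauchy's estimates, in place of the discrete differentiation of Hermite expansions. Proposition \ref{planch} is an unweighted form of computations in \cite{MS,MM}. The choice of interpolation points and the volume count at $(1,\infty,1)$ follow \cite{BMS}.

Section \ref{prelim} states the quoted results, and Section \ref{kernel} contains the kernel estimates. In Section \ref{proof} we reduce Theorem \ref{main} to a claim at the nine points of Figure \ref{fig}. Sections \ref{seven} and \ref{last} prove the claim.

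We write $A\lesssim B$ if $A\leq CB$, and $c$ denotes a small positive constant. Constants may depend on $d_1,d_2,\alpha$, the exponents, orders of differentiation or decay, and a parameter $\varepsilon\in(0,1)$. They never depend on the time scale $T$ or on points of $\R^d$. We write $A\lessapprox B$ if $A\lesssim T^{C\varepsilon}B$, where this last $C$ depends only on $d_1,d_2$.

\section{Preliminaries}\label{prelim}

Let $\Phi_\mu$, $\mu\in\mathbb N_0^{d_1}$, be the normalized Hermite functions. For $\lambda\neq0$, the functions $\Phi_\mu^\lambda(x')=|\lambda|^{d_1/4}\Phi_\mu(|\lambda|^{1/2}x')$ form an orthonormal basis of $L^2(\R^{d_1})$, and those with $|\mu|=k$ span the range of $P_k^\lambda$. The following bounds are classical; see \cite[Lemmas 1.5.1 and 3.2.2]{Tha} or \cite[Lemma 8]{MS}.

\begin{lemma}\label{hermite}
Let $H_k(u)=\sum_{|\mu|=k}\Phi_\mu(u)^2$ for $u\in\R^{d_1}$. If $d_1\geq2$, then $H_k(u)\lesssim[k]^{d_1/2-1}$. If $d_1=1$, then $H_k(u)\lesssim(1+|u^2-[k]|)^{-1/2}$.
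\end{lemma}

For $\re z>0$, $r=|\lambda|$ and $\zeta=rz$, Mehler's formula (see \cite{Tha}) reads
\begin{equation}\label{mehler}
\begin{split}
M_z(r;x',y')&:=\sum_{k\geq0}e^{-z[k]r}\sum_{|\mu|=k}\Phi_\mu^\lambda(x')\Phi_\mu^\lambda(y')\\
&=\frac1{(4\pi z)^{d_1/2}}\Big(\frac{2\zeta}{\sinh2\zeta}\Big)^{d_1/2}\exp\Big(-\frac{\zeta\coth\zeta}{4z}|x'-y'|^2-\frac{\zeta\tanh\zeta}{4z}|x'+y'|^2\Big).
\end{split}
\end{equation}
The three functions $(2\zeta/\sinh2\zeta)^{d_1/2}$, $\zeta\coth\zeta$ and $\zeta\tanh\zeta$ are even and holomorphic off the rays $\pm i[\pi/2,\infty)$. Hence they are holomorphic functions of $\zeta^2$ off $(-\infty,-\pi^2/4]$. We use this to define $M_z$ for complex $r$.

Since $M_2(r;x',x')\lesssim e^{-r}$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{abs}
\int_{\R^{d_2}}\sum_{k\geq0}e^{-[k]|\lambda|}\,|P_k^\lambda f^\lambda(x')|\,d\lambda\lesssim\|f\|_2 .
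\end{equation}
For $\re z\geq1$ and $f\in L^2$ we have
\begin{equation}\label{heat}
e^{-z\cL}f(x)=\frac1{(2\pi)^{d_2}}\int e^{i\lambda\cdot x''}\sum_{k\geq0}e^{-z[k]|\lambda|}P_k^\lambda f^\lambda(x')\,d\lambda=\int\cK_z(x,y)f(y)\,dy,
\end{equation}
where
\[
\cK_z(x,y)=\cK_z(y,x)=\frac1{(2\pi)^{d_2}}\int_{\R^{d_2}}e^{i\lambda\cdot(x''-y'')}M_z(|\lambda|;x',y')\,d\lambda .
\]
The operator $e^{-z\cL}$ is a contraction on $L^2$.

Finally, we need the bilinear Riesz-Thorin theorem with target exponents allowed below $1$. It is the case of a constant family in \cite[Theorem 3.2]{GO}.

\begin{lemma}\label{RT}
Let $S:C_c(\R^d)\times C_c(\R^d)\to L^1_{\rm loc}(\R^d)$ be bilinear, and suppose that $\|S(f,g)\|_{s_i}\leq A_i\|f\|_{q_i}\|g\|_{r_i}$ for $i=0,1$, with all exponents in $(0,\infty]$. Let $0<\theta<1$ and $(\frac1q,\frac1r,\frac1s)=(1-\theta)(\frac1{q_0},\frac1{r_0},\frac1{s_0})+\theta(\frac1{q_1},\frac1{r_1},\frac1{s_1})$. Then $\|S(f,g)\|_s\leq A_0^{1-\theta}A_1^\theta\|f\|_q\|g\|_r$.
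\end{lemma}

\section{Kernel estimates}\label{kernel}

In this section we fix $T\geq2$ and $y\in\R^d$, and set
\[
Z_T=\{z\in\mathbb C:\re z\geq1,\ |z|\leq T\},\qquad\rho_j=\frac{2^j}{T+|y'|}\quad(j\geq0).
\]

\begin{lemma}\label{symbol}
For $z\in Z_T$, the function $\lambda\mapsto M_z(|\lambda|;x',y')$ is smooth on $\R^{d_2}$, and
\[
|\partial_\lambda^\beta M_z(|\lambda|;x',y')|\lesssim\Big(\frac T{\max\{|\lambda|,\rho_0\}}\Big)^{|\beta|}W,\qquad W=\exp\Big(-c\frac{|x'-y'|^2}{T^2}-c|\lambda|(1+|y'|)\Big).
\]
\end{lemma}

\begin{proof}
Put $r=|\lambda|$, $m=\max\{r,\rho_0\}$ and $\phi(s)=M_z(\sqrt s;x',y')$. It suffices to show, for a small absolute constant $\kappa\leq1/4$, that $\phi$ is holomorphic and satisfies
\begin{equation}\label{disc}
|\phi(s)|\lesssim W\qquad\text{on the disc }|s-r^2|\leq\kappa m^2/T .
\end{equation}
Indeed, Cauchy's estimates then give $|\phi^{(n)}(r^2)|\lesssim(T/m^2)^nW$. The derivative $\partial_\lambda^\beta[\phi(|\lambda|^2)]$ is a sum of terms $P(\lambda)\phi^{(n)}(r^2)$, where $n\leq|\beta|$ and $P$ is a homogeneous polynomial of degree $2n-|\beta|$. Each term is therefore $O((T/m)^{|\beta|}W)$.

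Consider first any $r>0$ and any complex $w$ with $|w-r|\leq r/(4T)$. Write $\zeta=wz=a+ib$. Since $|\zeta-rz|\leq r/4$, we have $a\geq3r/4$ and $|\zeta|\leq5rT/4\leq2Ta$. We use the identities
\[
\coth\zeta=\frac{\sinh2a-i\sin2b}{2|\sinh\zeta|^2},\qquad\tanh\zeta=\frac{\sinh2a+i\sin2b}{2|\cosh\zeta|^2},\qquad|\sinh\zeta|^2=\sinh^2a+\sin^2b .
\]
The last one gives $|\sinh\zeta|\leq(|\zeta|/a)\sinh a$. In the same way, both numerators have modulus at most $2T\sinh2a$. Hence
\[
\re\big[w(\sinh2a\pm i\sin2b)\big]\geq r\sinh2a-|w-r|\,2T\sinh2a\geq r\sinh a\cosh a .
\]
As $|\sinh\zeta|$ and $|\cosh\zeta|$ are at most $\cosh a$, it follows that
\begin{equation}\label{re}
\begin{gathered}
\min\{\re(w\coth\zeta),\,\re(w\tanh\zeta)\}\geq\frac r2\tanh a\gtrsim\min\{r,r^2\},\\
\re(w\coth\zeta)\geq\frac{ra^2\coth a}{2|\zeta|^2}\geq\frac{ra}{2|\zeta|^2}\geq\frac1{5T^2}.
\end{gathered}
\end{equation}
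Also $|w/\sinh2\zeta|\leq2r/\sinh(3r/2)\lesssim e^{-r}$. Insert these bounds in \eqref{mehler}, and use $|x'-y'|^2+|x'+y'|^2\geq2|y'|^2$ and $r|y'|\leq1+r+\min\{r,r^2\}|y'|^2$. We obtain $|M_z(w;x',y')|\lesssim W$. This proves \eqref{disc} for $r\geq\rho_0$, because then $|\sqrt s-r|\leq|s-r^2|/r\leq r/(4T)$.

Now let $r<\rho_0$. On the disc in \eqref{disc}, $\zeta^2=sz^2$ has modulus at most $2<\pi^2/4$. There the three functions of $\zeta^2$ in \eqref{mehler} are holomorphic, bounded and Lipschitz. So the factor in front of the exponential is bounded, and the exponent differs from its value at $s=r^2$ by at most
\[
C|z|\,|s-r^2|\,\big(|x'-y'|^2+|x'+y'|^2\big)\leq C\kappa\Big(3\frac{|x'-y'|^2}{T^2}+8\Big).
\]
At $s=r^2$, the real part of the exponent is at most $-|x'-y'|^2/(20T^2)$. This follows from \eqref{re} with $w=r$, and by continuity if $r=0$. Since $r(1+|y'|)\leq1$, we get \eqref{disc} once $\kappa$ is small.
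\end{proof}

Choose a smooth $\chi:\R^{d_2}\to[0,1]$ that equals $1$ for $|\lambda|\leq1/2$ and $0$ for $|\lambda|\geq1$. Put $\chi_0(\lambda)=\chi(\lambda/\rho_0)$, and $\chi_j(\lambda)=\chi(\lambda/\rho_j)-\chi(\lambda/\rho_{j-1})$ for $j\geq1$. Then $\cK_z=\sum_{j\geq0}\cK_z^j$, where
\[
\cK_z^j(x,y)=\frac1{(2\pi)^{d_2}}\int e^{i\lambda\cdot(x''-y'')}\chi_j(\lambda)M_z(|\lambda|;x',y')\,d\lambda .
\]
Fix $\varepsilon\in(0,1)$, let $R=T^{1+\varepsilon}$, and define
\[
D_j(x)=2^j+|x'-y'|+\rho_j|x''-y''|,\qquad E_j=E_j(y)=\{x:D_j(x)\leq R\}.
\]
The sets $E_j$ decrease with $j$, are empty for $2^j>R$, and satisfy $|E_j|\lesssim R^d\rho_j^{-d_2}$. Consequently
\begin{equation}\label{volume}
\sum_{j\geq0}|E_j|^{1/2}\rho_j^{d_2/2}\lesssim R^{d/2}\log(2R)\lessapprox T^{d/2}.
\end{equation}

\begin{proposition}\label{local}
We have
\begin{align}
\int_{\R^d}\sup_{z\in Z_T}|\cK_z(x,y)|\,dx&\lesssim T^{d+1},\label{crude}\\
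\sum_{j\geq0}\int_{E_j^c}\sup_{z\in Z_T}|\cK_z^j(x,y)|\,dx&\lesssim T^{-d-1}.\label{tail}
\end{align}
\end{proposition}

\begin{proof}
On the support of $\chi_j$ we have $|\lambda|\leq\rho_j\leq4\max\{|\lambda|,\rho_0\}$ and $|\lambda|(1+|y'|)\geq2^j/(4T)-1$. By Lemma \ref{symbol},
\[
|\partial_\lambda^\beta(\chi_jM_z)|\lesssim(T/\rho_j)^{|\beta|}\exp\big(-c|x'-y'|^2/T^2-c2^j/T\big).
\]
Integration by parts in $\lambda$ gives $|\cK_z^j(x,y)|\lesssim\rho_j^{d_2}(T/D_j(x))^N$ for every $N\geq0$. Moreover $\int\rho_j^{d_2}D_j(x)^{-d-1}dx=C2^{-j}$. Taking $N=d+1$ proves \eqref{crude}. Outside $E_j$ we have $T/D_j\leq T^{-\varepsilon}$, so taking $N=(d+1)(1+2/\varepsilon)$ proves \eqref{tail}.
\end{proof}

The kernel $\cK_z$ is symmetric, and it is bounded uniformly in $z\in Z_T$ by Lemma \ref{symbol}. In view of \eqref{crude}, the last integral in \eqref{heat} defines $e^{-z\cL}f(x)$ for all $x$ and all $f\in L^q$, $1\leq q\leq\infty$.

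\begin{proposition}\label{planch}
Let $\nu$ be a finite complex measure on $Z_T$, and let $F(\eta)=\int e^{-z\eta}d\nu(z)$. Then
\begin{equation}\label{L2}
\Big\|\int\cK_z^j(\cdot,y)\,d\nu(z)\Big\|_2^2\lesssim\rho_j^{d_2}\int_0^\infty|F(\eta)|^2\eta^{d_1/2-1}\,d\eta .
\end{equation}
In particular, $\|\cK_z^j(\cdot,y)\|_2\lesssim\rho_j^{d_2/2}$ for $z\in Z_T$.
\end{proposition}

\begin{proof}
We first note that, for all $X>0$ and $u\in\R^{d_1}$,
\begin{equation}\label{sum}
\sum_{[k]\leq X}H_k\big([k]^{-1/2}u\big)\lesssim X^{d_1/2}.
\end{equation}
The sum has at most $X$ terms, so for $d_1\geq2$ this is immediate from Lemma \ref{hermite}. For $d_1=1$ we have $|u^2/[k]-[k]|\geq||u|-[k]|$. The $k$-th term is then $O((1+||u|-[k]|)^{-1/2})$, and \eqref{sum} follows because the $[k]$ are distinct integers.

By Plancherel's theorem in $x''$ and orthonormality in $x'$, the left side of \eqref{L2} is at most
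\[
\int_{|\lambda|\leq\rho_j}\sum_{k\geq0}|F([k]|\lambda|)|^2\,|\lambda|^{d_1/2}H_k(|\lambda|^{1/2}y')\,d\lambda .
\]
On an annulus $\rho/2<|\lambda|\leq\rho$, use polar coordinates and substitute $\eta=[k]|\lambda|$ in the $k$-th term. By \eqref{sum}, the annulus contributes at most a constant times
\[
\rho^{d_2+d_1/2}\int_0^\infty|F(\eta)|^2\sum_{[k]\leq2\eta/\rho}H_k\big([k]^{-1/2}\eta^{1/2}y'\big)\frac{d\eta}\eta\lesssim\rho^{d_2}\int_0^\infty|F(\eta)|^2\eta^{d_1/2-1}d\eta .
\]
Summing over $\rho=\rho_j,\rho_j/2,\rho_j/4,\dots$ gives \eqref{L2}. For the last assertion, take $\nu$ to be a point mass, so that $|F(\eta)|\leq e^{-\eta}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Step I: Decomposition of \texorpdfstring{$\cB^\alpha$}{the mean}}
The Fourier transform of $\tau_+^\alpha e^{-\tau}$ is $\Gamma(\alpha+1)(1+it)^{-\alpha-1}$, which is integrable. Hence
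\[
\tau_+^\alpha=\frac{\Gamma(\alpha+1)}{2\pi}\int_\R\frac{e^{(1+it)\tau}}{(1+it)^{\alpha+1}}\,dt,\qquad\tau\in\R .
\]
Insert this in \eqref{def} with $\tau=1-[k_1]|\lambda_1|-[k_2]|\lambda_2|$. Fubini's theorem applies by \eqref{abs}, and we obtain \eqref{laplace} for $f,g\in L^2$.

From now on $T\in\{2,4,8,\dots\}$. Let $\cB_T^\alpha$ be the part of \eqref{laplace} where $T/4<|t|\leq T/2$ if $T\geq4$, and where $|t|\leq1$ if $T=2$. On this part $z\in Z_T$ and $|z|\gtrsim T$. Thus $\cB^\alpha=\sum_T\cB_T^\alpha$, and
\begin{equation}\label{piece}
|\cB_T^\alpha(f,g)|\lesssim T^{-\alpha}\cdot\frac1T\int_{-T/2}^{T/2}|e^{-(1+it)\cL}f|\,|e^{-(1+it)\cL}g|\,dt .
\end{equation}
Each $\cB_T^\alpha(f,g)$ is defined for all $f\in L^{p_1}$ and $g\in L^{p_2}$.

We claim that, for $p_1,p_2\in\{1,2,\infty\}$ and every $\varepsilon\in(0,1)$,
\begin{equation}\label{claim}
\|\cB_T^\alpha(f,g)\|_p\lessapprox T^{\alpha_0(p_1,p_2)-\alpha}\|f\|_{p_1}\|g\|_{p_2}.
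\end{equation}
This is proved in Sections \ref{seven} and \ref{last}.

\subsection{Step II: Interpolation and summation}
The solid lines of Figure \ref{fig} divide the unit square into two squares and four triangles. Their vertices are among the nine points of the claim, and $\alpha_0$ is affine in $(1/p_1,1/p_2)$ on each of them. Two applications of Lemma \ref{RT} therefore give \eqref{claim} for all $1\leq p_1,p_2\leq\infty$ and $f,g\in C_c$.

Given $f\in L^{p_1}$, choose $f_n\in C_c$ with $\|f_n\|_{p_1}\leq\|f\|_{p_1}$ that converge to $f$, in norm if $p_1<\infty$ and almost everywhere if $p_1=\infty$. Choose $g_n$ likewise. Since $\sup_{z\in Z_T}|\cK_z(x,\cdot)|\in L^1\cap L^\infty$, we have $\cB_T^\alpha(f_n,g_n)\to\cB_T^\alpha(f,g)$ pointwise. By Fatou's lemma, \eqref{claim} holds for all $f\in L^{p_1}$ and $g\in L^{p_2}$.

If $\alpha>\alpha_0(p_1,p_2)$ and $\varepsilon$ is small, then \eqref{claim} gives $\|\cB_T^\alpha(f,g)\|_p\lesssim T^{-\delta}\|f\|_{p_1}\|g\|_{p_2}$ for some $\delta>0$. As $\|\cdot\|_p^{\min\{1,p\}}$ is subadditive, the series $\sum_T\cB_T^\alpha$ converges to a bounded operator from $L^{p_1}\times L^{p_2}$ to $L^p$. It agrees with \eqref{def} when $f,g\in L^2$. This proves Theorem \ref{main}, subject to the claim.

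\section{Proof of the claim \texorpdfstring{\eqref{claim} for $\{p_1,p_2\}\neq\{1,\infty\}$}{at seven points}}\label{seven}

Define
\[
\cG_Tf(x)=\Big(\frac1T\int_{-T/2}^{T/2}|e^{-(1+it)\cL}f(x)|^2dt\Big)^{1/2},\qquad\sigma(1)=\frac d2,\quad\sigma(2)=0,\quad\sigma(\infty)=\frac{d-1}2 .
\]
By \eqref{piece} and the Cauchy-Schwarz inequality, $|\cB_T^\alpha(f,g)|\lesssim T^{-\alpha}\,\cG_Tf\cdot\cG_Tg$. At the seven points under consideration, $\alpha_0(p_1,p_2)=\sigma(p_1)+\sigma(p_2)$. So the claim at these points follows from H\"older's inequality and the next proposition.

\begin{proposition}\label{square}
For $q\in\{1,2,\infty\}$ we have $\|\cG_Tf\|_q\lessapprox T^{\sigma(q)}\|f\|_q$.
\end{proposition}

\begin{proof}
\emph{Case I: $q=2$.} This holds because $e^{-z\cL}$ is a contraction on $L^2$.

\emph{Case II: $q=1$.} By Minkowski's inequality, it suffices to bound
\[
\sum_{j\geq0}\int_{\R^d}\Big(\frac1T\int_{-T/2}^{T/2}|\cK_{1+it}^j(x,y)|^2dt\Big)^{1/2}dx
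\]
uniformly in $y$. Apply the Cauchy-Schwarz inequality and Proposition \ref{planch} on $E_j$, and \eqref{tail} outside $E_j$. The sum is then $\lesssim\sum_j|E_j|^{1/2}\rho_j^{d_2/2}+1$, which is $\lessapprox T^{d/2}$ by \eqref{volume}.

\emph{Case III: $q=\infty$.} Let $A(T)$ be the supremum of $\cG_Tf(y)$ over $y\in\R^d$ and $\|f\|_\infty\leq1$. By \eqref{crude}, $A(2)<\infty$. Let $T\geq4$, so that $1+it$ and $2+it$ lie in $Z_T$ for $|t|\leq T/2$. Set $V_t=e^{-(1+it)\cL}-e^{-(2+it)\cL}$.

Let $h\in L^2(-T/2,T/2)$ have norm $1$. We apply Proposition \ref{planch} to the measure given by $h(t)\,dt$ on $\re z=1$ and by $-h(t)\,dt$ on $\re z=2$. Then $F(\eta)=(e^{-\eta}-e^{-2\eta})\widehat h(\eta)$. The function $(e^{-\eta}-e^{-2\eta})^2\eta^{d_1/2-1}$ is bounded on $(0,\infty)$, even when $d_1=1$; this is the purpose of the subtraction. By Plancherel's theorem, the right side of \eqref{L2} is $O(\rho_j^{d_2})$. We use the symmetry of the kernel and split at $E_j$ as in Case II. For $\|f\|_\infty\leq1$, this gives
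\begin{align*}
\Big|\int h(t)V_tf(y)\,dt\Big|&\leq\sum_{j\geq0}\Big\|\int h(t)\big(\cK_{1+it}^j-\cK_{2+it}^j\big)(\cdot,y)\,dt\Big\|_1\\
&\lesssim\sum_{j\geq0}|E_j|^{1/2}\rho_j^{d_2/2}+T^{-d-1}\|h\|_1\lessapprox T^{d/2}.
\end{align*}
Taking the supremum over $h$, we find
\begin{equation}\label{diff}
\Big(\frac1T\int_{-T/2}^{T/2}|V_tf(y)|^2dt\Big)^{1/2}\lessapprox T^{(d-1)/2}.
\end{equation}

The subtracted term is a rescaled copy of the original one. With $\Lambda x=(\sqrt2\,x',2x'')$, formula \eqref{mehler} gives $(e^{-2z\cL}f)\circ\Lambda=e^{-z\cL}(f\circ\Lambda)$. Hence
\[
\Big(\frac1T\int_{-T/2}^{T/2}|e^{-(2+it)\cL}f(y)|^2dt\Big)^{1/2}=\cG_{T/2}(f\circ\Lambda)(\Lambda^{-1}y)\leq A(T/2).
\]
Together with \eqref{diff}, this shows that $A(T)-A(T/2)\lessapprox T^{(d-1)/2}$. Summing over the dyadic scales up to $T$ yields $A(T)\lessapprox T^{(d-1)/2}$.
\end{proof}

\section{Proof of the claim \texorpdfstring{\eqref{claim} for $\{p_1,p_2\}=\{1,\infty\}$}{at the two remaining points}}\label{last}

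By symmetry we may take $(p_1,p_2,p)=(1,\infty,1)$, where $\alpha_0=Q/2$. Let $\|g\|_\infty\leq1$, $z\in Z_T$ and $u=e^{-z\cL}g$. By \eqref{piece} and Fubini's theorem, it suffices to prove that
\begin{equation}\label{goal}
\int_{\R^d}|\cK_z(x,y)|\,|u(x)|\,dx\lessapprox T^{Q/2}\qquad\text{for every }y\in\R^d .
\end{equation}

Consider the box
\[
B=\{v\in\R^d:|v'-y'|\leq2R,\ |v''-y''|\leq3R(R+|y'|)\},\qquad|B|\lesssim R^d(R+|y'|)^{d_2}.
\]
It contains $E_0(y)$. It also contains $E_0(x)$ for every $x\in E_0(y)$. Indeed, a point $v\in E_0(x)$ satisfies $|v'-y'|\leq2R$ and $|v''-y''|\leq R(T+|x'|)+R(T+|y'|)$, where $|x'|\leq R+|y'|$.

Applying \eqref{tail} with $x$ in place of $y$, we get $|e^{-z\cL}(g\one_{B^c})(x)|\lesssim1$ for $x\in E_0(y)$. On the other hand, $\|e^{-z\cL}(g\one_B)\|_2\leq|B|^{1/2}$. Therefore
\[
\|u\|_{L^2(E_0(y))}\lesssim|B|^{1/2}.
\]
We also have $\|u\|_\infty\lesssim T^{d+1}$ by \eqref{crude}. Now write $\cK_z=\sum_j\cK_z^j$ in \eqref{goal}. Use the Cauchy-Schwarz inequality and Proposition \ref{planch} on $E_j(y)\subseteq E_0(y)$, and \eqref{tail} outside $E_j(y)$. The left side of \eqref{goal} is then at most a constant times
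\[
|B|^{1/2}\sum_{2^j\leq R}\rho_j^{d_2/2}+1\lesssim R^{(d+d_2)/2}\Big(\frac{R+|y'|}{T+|y'|}\Big)^{d_2/2}\lessapprox T^{Q/2},
\]
since $d+d_2=Q$. This proves \eqref{goal}, and completes the proof of Theorem \ref{main}, and hence of Theorem \ref{old}. \qed

\begin{thebibliography}{BGSY15}

\bibitem[BMS25]{BMS} S. Bagchi, Md N. Molla and J. Singh, \emph{Bilinear Bochner-Riesz means for Grushin operators}, arXiv:2505.18509.

\bibitem[BGSY15]{BGSY} F. Bernicot, L. Grafakos, L. Song and L. Yan, \emph{The bilinear Bochner-Riesz problem}, J. Anal. Math. \textbf{127} (2015), 179--217.

\bibitem[CO16]{CO} P. Chen and E. M. Ouhabaz, \emph{Weighted restriction type estimates for Grushin operators and application to spectral multipliers and Bochner-Riesz summability}, Math. Z. \textbf{282} (2016), 663--678.

\bibitem[Duo96]{Duo} X. T. Duong, \emph{From the $L^1$ norms of the complex heat kernels to a H\"ormander multiplier theorem for sub-Laplacians on nilpotent Lie groups}, Pacific J. Math. \textbf{173} (1996), 413--424.

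\bibitem[GO22]{GO} L. Grafakos and E. M. Ouhabaz, \emph{Interpolation for analytic families of multilinear operators on metric measure spaces}, Studia Math. \textbf{267} (2022); arXiv:2107.00290.

\bibitem[JLV18]{JLV} E. Jeong, S. Lee and A. Vargas, \emph{Improved bound for the bilinear Bochner-Riesz operator}, Math. Ann. \textbf{372} (2018), 581--609.

\bibitem[LW20]{LW} H. Liu and M. Wang, \emph{Boundedness of the bilinear Bochner-Riesz means in the non-Banach triangle case}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1121--1130.

\bibitem[MM14]{MM} A. Martini and D. M\"uller, \emph{A sharp multiplier theorem for Grushin operators in arbitrary dimensions}, Rev. Mat. Iberoam. \textbf{30} (2014), 1265--1280.

\bibitem[MS12]{MS} A. Martini and A. Sikora, \emph{Weighted Plancherel estimates and sharp spectral multipliers for the Grushin operators}, Math. Res. Lett. \textbf{19} (2012), 1075--1088.

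\bibitem[Nie22]{Nie} L. Niedorf, \emph{A $p$-specific spectral multiplier theorem with sharp regularity bound for Grushin operators}, Math. Z. \textbf{301} (2022), 4153--4173.

\bibitem[Ran96]{Ran} J. Randall, \emph{The heat kernel for generalized Heisenberg groups}, J. Geom. Anal. \textbf{6} (1996), 287--316.

\bibitem[Sin26]{Sin} J. Singh, \emph{On Bochner-Riesz means for the Grushin operator and applications}, arXiv:2612.43647.

\bibitem[Tha93]{Tha} S. Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions}, Mathematical Notes 42, Princeton University Press, 1993.

\end{thebibliography}
\end{document}
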